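\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\m}{\mathfrak m}

\title{Exact Lagrangian immersions with arbitrary self-intersections and Floer theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alston and Bao admitted an exact, graded Lagrangian immersion to the exact Fukaya category when its self-intersections are clean double points and those of positive energy have index at least $3$. We remove the first hypothesis and weaken the second. An immersion with arbitrary self-intersections gives an object if no self-intersection of positive energy has index $2$. If none has index $1$ either, the object is independent of all choices and invariant under every exact deformation through such immersions. Clean and real analytic double points are treated directly, and general self-intersections by a small perturbation. A family of nodal spheres shows that independence and invariance both fail if index $1$ is allowed.
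\end{abstract}

\tableofcontents

\section{Introduction}

Exact Lagrangian immersions are easy to deform, and their self-intersections seldom survive a deformation unchanged. Branches become tangent, double points are born and die, and energies change sign.

Alston and Bao \cite{AB} extended Seidel's exact Fukaya category \cite{Se}, without bounding cochains or virtual techniques, to immersions satisfying a positivity condition. They need the self-intersections to be clean and the image to be totally geodesic for some metric. Apart from Hamiltonian isotopies and small deformations of covering maps, their invariance theorem applies only while all self-intersections remain transverse double points. They expected that the restriction on metrics could be removed, and that positivity could be replaced by a condition in index $2$ alone \cite[\S\S1.1, 1.5]{AB}.

This paper has two aims. The first is to drop every hypothesis on the geometry of the self-intersections. The second is to decide which indices must be excluded. Excluding index $2$ is enough to construct an object. To make the object canonical, one must in general exclude index $1$ as well.

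\subsection{Setup and results}

Let $(M,\omega=d\sigma)$ be a Liouville domain of dimension $2n$, with a complex volume form defined up to sign. Enlarging $M$ if necessary, we fix a collar of $\partial M$ that avoids all Lagrangians and the supports of all Hamiltonians. Let $\mathcal J$ be the space of compatible almost complex structures that agree on the collar with a fixed one of contact type. By the maximum principle, curves do not enter the collar. Coefficients are in $\mathbb Z_2$, and \emph{generic} means belonging to a residual set.

An \emph{immersion} will mean an exact, graded Lagrangian immersion $\iota:L\to M$ of a closed connected manifold, with primitive $h$ of $\iota^*\sigma$ and grading $\theta$. Put
\[
R=\{(p,q):\iota(p)=\iota(q),\ p\ne q\},\qquad E(p,q)=h(q)-h(p).
\]
The set $R$ is compact, and $E$ is called the energy. Let $R_+=\{E>0\}\subset R$.

\begin{definition}\label{def:index}
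For $(p,q)\in R$, choose a unitary basis $e_1,\dots,e_n$ of $\iota_*T_pL$ such that $\iota_*T_qL$ is spanned by the vectors $e^{2\pi i\alpha_j}e_j$, with $0\le\alpha_j<\frac12$. Set
\begin{align*}
\ind^+(p,q)&=n+\theta(q)-\theta(p)-2\textstyle\sum_j\alpha_j,\\
\ind^-(p,q)&=\ind^+(p,q)-\dim(\iota_*T_pL\cap\iota_*T_qL).
\end{align*}
We say that $(p,q)$ \emph{has index $k$} if $\ind^-(p,q)\le k\le\ind^+(p,q)$.
\end{definition}

At a transverse point both numbers are the usual index. Under a small perturbation a vanishing $\alpha_j$ moves close to $0$ or to $\frac12$, so the interval $[\ind^-,\ind^+]$ can only shrink. Thus having index $k$ is a closed condition on $(\iota,p,q)$.

The positivity condition of \cite{AB} is that $\ind^-\ge3$ on $R_+$.\footnote{The index assigned to a clean self-intersection in \cite[\S8]{AB} is $\ind^+$. The dimension count there needs $\ind^-$; see \eqref{eq:index}. For instance, taking the product with a closed embedded exact Lagrangian raises $\ind^+$ without removing any discs. We read the condition accordingly.} We use two weaker conditions.

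\begin{condition}\label{cond:A}
No element of $R_+$ has index $2$.
\end{condition}

\begin{condition}\label{cond:B}
No element of $R_+$ has index $1$ or $2$.
\end{condition}

The next definition describes the immersions that we do not need to perturb.

\begin{definition}
An immersion is \emph{tame} if it has the following two properties.
\begin{itemize}
\item[(T1)] For each $(p,q)\in R_+$ there is a Darboux chart, modeled on $T^*\R^n$, in which the branch through $p$ is the zero section and the branch through $q$ is the graph of $dg$ with $g$ real analytic.
\item[(T2)] If $(p,q),(q,r)\in R_+$ both have $\ind^-\ge3$, then so does $(p,r)$.
\end{itemize}
\end{definition}

Property (T1) holds for clean self-intersections with any number of branches, for real analytic immersions into real analytic $(M,\omega)$, and for birth--death tangencies. Property (T2) holds if there are no triple points, or if $\iota$ satisfies the positivity condition. It also holds if $n=1$, since then $\ind^-(p,q)=\lceil\theta(q)-\theta(p)\rceil$. Nothing is required of self-intersections of energy zero.

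Our objects are certain pairs $(\iota,J)$, the \emph{good} pairs of Definition \ref{def:good}. Here $J\in\mathcal J$ is the almost complex structure used along boundary arcs that lie on $\iota$. The Floer complexes and the operations $\m_k$ are defined as in \cite{Se,AB}, by counting inhomogeneous polygons whose boundaries do not jump branches. They satisfy the $A_\infty$ relations with $\m_0=0$ (Theorem \ref{thm:category}).

\begin{theorem}[See Section \ref{sec:existence}]\label{thm:A}
Let $\iota$ satisfy Condition \ref{cond:A}.
\begin{itemize}
\item[(a)] If $\iota$ is tame, then $(\iota,J)$ is an object of the exact Fukaya category for generic $J$.
\item[(b)] In general, for every $J$ there are objects arbitrarily $C^\infty$-close to $(\iota,J)$.
\end{itemize}
\end{theorem}

\begin{theorem}[See Section \ref{sec:invariance}]\label{thm:B}
Let $\iota$ be any immersion satisfying Condition \ref{cond:B}. There is a unique quasi-isomorphism class $[\iota]$ such that, for every $J$, all objects sufficiently close to $(\iota,J)$ belong to $[\iota]$. In particular, the Floer cohomology and the homotopy type of the $A_\infty$ algebra are invariants of $\iota$.
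\end{theorem}

\begin{theorem}[See Section \ref{sec:invariance}]\label{thm:C}
If $\{\iota_t\}_{0\le t\le1}$ is a family of immersions satisfying Condition \ref{cond:B}, continuous in the $C^\infty$ topology, then $[\iota_0]=[\iota_1]$.
\end{theorem}

The last two theorems make no assumption on the shape of the self-intersections, and the Legendrian lifts to $M\times\R$ need not be embedded. Neither theorem holds under Condition \ref{cond:A} alone.

\begin{theorem}[See Section \ref{sec:example}]\label{thm:D}
There is a four-dimensional $M$ and a family $\{\iota_t\}_{0\le t\le1}$ of immersed spheres with the following properties.
\begin{itemize}
\item Each $\iota_t$ has a single self-intersection, a transverse double point of index $1$ in either order.
\item No object $(\iota_0,J_0)$ is quasi-isomorphic to an object $(\iota_1,J_1)$.
\item For some $t$ there are objects $(\iota_t,J)$ and $(\iota_t,J')$ that are not quasi-isomorphic.
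\end{itemize}
\end{theorem}

\subsection{Method of proof}

As in \cite{AB}, the task is to exclude bubbling from moduli spaces of dimension at most one. There are three ingredients.

First, a bubble has energy at least some $\hbar>0$, uniformly for all nearby immersions. So the uncontrolled double points of small energy that a perturbation creates are harmless.

Second, we do not construct moduli spaces of curves with degenerate corners. We only estimate the difference of two such curves, in a norm that allows slow exponential growth at the corners. This shows that curves of negative expected dimension are generically absent.

Third, among the bubbles of low index we take one of least energy, and extract from it a single disc of negative expected dimension. For $n\ge2$ and generic $J$ we prove that this disc is somewhere injective, and hence cannot exist.

\subsection{Examples}

If $h$ descends to $\iota(L)$, then $R_+$ is empty. Such an immersion is tame and satisfies Condition \ref{cond:B}, however wild its self-intersections are. Coverings of embedded Lagrangians are a special case, so Theorem \ref{thm:C} contains the result of \cite{AB} on their deformations.

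For $n\ge2$, take an embedded exact graded Lagrangian and push a thin finger of it along an arc until the finger crosses another part of the Lagrangian. This creates two double points, of indices $k$ and $k+1$. The choice of arc can make their energies positive, and twisting the framing of the arc can make $k$ negative. Positivity then fails, but Theorem \ref{thm:C} identifies the result with the original Lagrangian.

The spheres of Theorem \ref{thm:D} come from nodal cubic curves near a cuspidal one.

\subsection{Relation to previous works}

Akaho and Joyce \cite{AJ} construct Floer theory for immersions with transverse double points, and Fukaya \cite{Fu} treats clean self-intersections. Both use virtual techniques and bounding cochains. Chan and Suen \cite{CS} prove invariance under a class of non-Hamiltonian deformations. Palmer and Woodward \cite{PW} carry bounding cochains through generic self-tangencies.

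In the exact case, Chantraine, Dimitroglou Rizell, Ghiggini and Golovko \cite{CDGG} define Floer cohomology from augmentations of the algebra of Ekholm, Etnyre and Sullivan \cite{EES}. Jeong, Karabas and Lee \cite{JKL} discuss its $A_\infty$ structure. There the double points are transverse and have nonzero energy. In that setting Condition \ref{cond:A} makes zero an augmentation, so that case of Theorem \ref{thm:A}(a) is essentially known. The new points here are the treatment of degenerate self-intersections, including those of energy zero, invariance through them, and Theorem \ref{thm:D}.

The proof of Lemma \ref{lem:simple} uses the overlap relation of Lazzarini \cite{La}. His generic structure theorem for discs was extended to dimension four by Zehmisch \cite{Ze}, and to transverse double points with $n\ge3$ by Perrier \cite{Pe}. Proposition \ref{prop:sard} is a variant of Henry's form of the transversality theorem \cite[Chapter 5]{He}. The use of domain dependent metrics was suggested in \cite[\S9]{AB}, and Proposition \ref{prop:local} adapts an argument from \cite[\S7.5]{AB}. Nodal spheres are a familiar source of wall-crossing; see \cite{DET}.

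\subsection{Possible generalizations}

We do not know whether the perturbation in Theorem \ref{thm:A}(b) can be avoided. Without (T1), a curve might wander along the self-intersection set instead of converging. Without (T2), a constant disc at a triple point might join bubbles of high index into one of low index. We also do not treat orientations, and the example of Theorem \ref{thm:D} is given only for $n=2$.

\subsection{Outline of paper}

Section \ref{sec:bubbling} analyzes bubbling. Section \ref{sec:fredholm} proves the dimension bound for curves with degenerate corners, and Section \ref{sec:regularity} applies it to polygons and discs. Section \ref{sec:category} proves Theorems \ref{thm:A}--\ref{thm:C}, and Section \ref{sec:example} proves Theorem \ref{thm:D}. The appendix treats convergence at the corners.

\section{Marked curves and bubbling}\label{sec:bubbling}

\subsection{Marked curves}

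We follow the terminology of \cite{AB}. The domain of a curve is a disc with finitely many boundary punctures. Each puncture has strip-like coordinates $(s,t)$, with $s\to+\infty$ if it is outgoing and $s\to-\infty$ if it is incoming. A curve $u$ has finite energy and comes with a continuous lift $\ell$ of its boundary values through the relevant immersions.

At a \emph{Type I} point the curve converges to a Hamiltonian chord, and $\ell$ converges to lifts of the endpoints. These lifts are part of the data of a chord. Near a \emph{Type II} point the curve is $J$-holomorphic, and $(\ell(s,0),\ell(s,1))$ converges to an element of $R_+$, called the type of the point.

A \emph{polygon} has Type I points and possibly outgoing Type II points. A \emph{disc} is a nonconstant $J$-holomorphic curve with only Type II points, of which exactly one is incoming. We write $a$ for the incoming type and $b_1,\dots,b_m$ for the outgoing types, where $m\ge0$.

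We will use the \L ojasiewicz inequality \cite{Lo}. If $g$ is real analytic near $0$, then there are $C$ and $\mu\in(0,1]$ such that, near $0$,
\begin{equation}\label{eq:loj}
|g-g(0)|\le C|dg|^{1+\mu}.
\end{equation}
Let $L_+\subset L$ be the set of points that occur in an element of $R_+$.

\begin{lemma}\label{lem:tame}
If $\iota$ is tame, then $E$ is locally constant on $R_+$, and $L_+$ lies in a countable union of smooth hypersurfaces.
\end{lemma}

\begin{proof}
In the chart of (T1), $R$ is the critical set of $g$, and $E-g$ is constant on it. The first claim follows from \eqref{eq:loj}. If $g$ is not constant, each critical point is a regular zero of some partial derivative of $g$.

It remains to exclude the pairs at which $g$ is constant. They form an open subset of $R_+$, which is also closed by analyticity. Those of a given energy therefore form a compact set whose first projection is open in $L$. This projection misses the maximum of $h$. Since $L$ is connected, it is empty.
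\end{proof}

\subsection{Energy quantization}

Let $\mathcal P$ be the space of pairs $(\iota,J)$ for a given $L$, with the $C^\infty$ topology. Let $\HH$ be the closed upper half-plane.

\begin{lemma}\label{lem:hbar}
Let $\mathcal K\subset\mathcal P$ be compact and let $\epsilon>0$. There are $\hbar>0$ and an open neighborhood $\mathcal N$ of $\mathcal K$ with the following property. Let $(\iota,J)\in\mathcal N$ and $z\in\HH$, and let $u:B_r(z)\cap\HH\to M$ be $J$-holomorphic, with a continuous lift along $\R$ and $\area(u)<\hbar$. Then $r|du(z)|\le\epsilon$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $u_k$ with $r=1$, with areas tending to zero, and with $(\iota_k,J_k)$ converging to a point of $\mathcal K$. By Hofer's lemma \cite[Lemma 4.6.4]{MS}, we can recenter and rescale them to maps on balls of radius $\epsilon/4$, intersected with half-planes, whose derivatives have norm at most $2$ everywhere and norm $1$ at the center.

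The lifts then have bounded derivatives. So on arcs of a fixed length the boundary stays in one embedded branch, and the usual elliptic estimates apply. A subsequence converges in $C^1$ near the center to a holomorphic map with zero area and nonzero derivative, which is impossible.
\end{proof}

Unless stated otherwise, $\hbar$ and $\mathcal N$ refer to $\epsilon=1$. There are no nonconstant holomorphic spheres in $M$. Hence, for pairs converging in $\mathcal N$, a sequence of curves of bounded area has a subsequence that converges smoothly, with its lifts, away from finitely many boundary points. Each of these points absorbs area at least $\hbar$.

\begin{lemma}\label{lem:open}
Suppose that no immersion occurring in $\mathcal K$ has an element of $R_+$ of index $k$. After shrinking $\mathcal N$, no immersion occurring in $\mathcal N$ has a self-intersection of index $k$ and energy at least $\hbar$.
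\end{lemma}

\begin{proof}
A limit of such self-intersections has index $k$ and energy at least $\hbar$.
\end{proof}

\subsection{Good pairs}

Write $\D_r^+(x)=\overline{B_r(x)}\cap\HH$ for $x\in\R$, and $\D^+=\D_1^+(0)$. Let $\iota$ be tame and let $(\iota_k,J_k)\to(\iota,J)$. Suppose that $J_k$-holomorphic maps $u_k:\D^+\to M$, with continuous lifts $\ell_k$, converge smoothly away from $0$ to $(u,\ell)$. By Stokes' theorem,
\[
\area(u_k|\D_r^+(0))=h_k(\ell_k(r))-h_k(\ell_k(-r))+\int_{\{|z|=r\}\cap\HH}u_k^*\sigma .
\]
Let $k\to\infty$ and then $r\to0$. If the limit $e$ is positive, Lemma \ref{lem:asymptotic} shows that $0$ is an outgoing Type II point of $u$, whose type $c=(\ell(0^-),\ell(0^+))$ has energy $e$. We call any $c$ that arises in this way a \emph{bubble type} of $(\iota,J)$. If $(\iota,J)\in\mathcal N$, then $E(c)\ge\hbar$.

\begin{definition}\label{def:good}
A pair $(\iota,J)$ is \emph{good} if $\iota$ is tame and all its bubble types have $\ind^-\ge3$.
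\end{definition}

If $\iota$ is embedded, or is tame and satisfies the positivity condition, then every $J$ gives a good pair.

\begin{proposition}\label{prop:minimal}
Let $(\iota,J)\in\mathcal N$ with $\iota$ tame. Suppose that no self-intersection of energy at least $\hbar$ has index $2$. If $(\iota,J)$ is not good, there is a $J$-holomorphic disc with
\[
E(a)\ge\hbar,\qquad \ind^+a\le1,\qquad \ind^-b_j\ge3\quad\text{for all }j.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:tame}, $E$ takes finitely many values on $\{E\ge\hbar\}$. Among the bubble types with $\ind^-\le2$, choose one of least energy $e$, and let $u_k\to u$ be a sequence producing it. This type belongs to
\[
A=\{c\in R:E(c)=e,\ \ind^+c\le1\}.
\]
The open conditions $\ind^+\le1$ and $\ind^-\ge3$ partition $\{E=e\}$. So $A$ is open and closed in $L\times_ML$.

Choose disjoint closed neighborhoods $N_A,N'\subset L\times L$ of $A$ and of $(L\times_ML)\setminus A$. Choose $\epsilon$ so small that, for large $k$, every $(p,q)$ with $\operatorname{dist}(\iota_kp,\iota_kq)\le2\pi\epsilon$ lies in $N_A\cup N'$. Choose $0<\delta<e/3$ such that $2\delta$ is less than the constant of Lemma \ref{lem:hbar} for this $\epsilon$ and the pair $(\iota,J)$. After restricting to a smaller half-disc and rescaling, we may assume that $\area(u)<\delta$ and that $(\ell(-\frac12),\ell(\frac12))$ is an interior point of $N_A$.

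Among the half-discs in $\D^+$ on which $u_k$ has area at least $e-\delta$, let $\D^+_{r_k}(x_k)$ have least radius. Then $r_k\to0$ and $x_k\to0$, and the area outside this half-disc is less than $2\delta$. For $2r_k\le r\le\frac12$, apply Lemma \ref{lem:hbar} on balls of radius $r/2$. It shows that $u_k$ maps the semicircle of radius $r$ about $x_k$ to a path of length at most $2\pi\epsilon$. By continuity in $r$,
\[
(\ell_k(x_k-r),\ell_k(x_k+r))\in N_A\qquad(2r_k\le r\le\tfrac12).
\]

A subsequence of $u_k(x_k+r_kz)$ converges to a map $v$ on $\HH$, away from finitely many real points where area concentrates. By the last display and Lemma \ref{lem:asymptotic}, $v$ has an incoming Type II point at infinity, of some type $a\in A$. The concentration points give bubble types $b_1,\dots,b_m$. By the minimality of $r_k$, each has energy at most $e-\delta$. By the minimality of $e$, each has $\ind^-\ge3$.

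If $v$ were constant, its lift would be locally constant. We would have $b_j=(p_{j-1},p_j)$ and $a=(p_0,p_m)$ with $m\ge1$, and (T2) would give $\ind^-a\ge3$. This contradicts $a\in A$, so $v$ is the required disc.
\end{proof}

\section{Analytic setup and Fredholm theory}\label{sec:fredholm}

\subsection{Charts and index}\label{sec:charts}

For $p\in L$ choose a metric $g_p$ on $M$, smoothly in $p$, for which the branch through $p$ is totally geodesic near $\iota(p)$. To do this, extend $\iota$ to a local diffeomorphism near the zero section of its normal bundle, and give that bundle a metric invariant under fiberwise negation. Push this metric forward from a small ball about $p$, and interpolate to a fixed metric outside.

Given a curve $(u_*,\ell_*)$, extend $z\mapsto g_{\ell_*(z)}$ to a family of metrics $g_z$ over the domain, linearly in $t$ on the ends. Every nearby curve, with its lift, has the form
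\[
u(z)=\exp^{g_z}_{u_*(z)}w(z),
\]
where $w$ is a small section of $u_*^*TM$ with boundary values in $\iota_*\ell_*^*TL$. By Lemma \ref{lem:asymptotic}, these charts have bounded derivatives with respect to a metric that is standard on the ends. If the immersion depends on a parameter, we let the metrics and the center $u_*$ depend on it too, and identify the resulting bundle pairs. With these charts, the Fredholm and gluing theory of curves without Type II points is that of the embedded case.

At Type II points we use the norms $\|e^{-\delta|s|}\xi\|_{W^{1,4}}$ and $\|e^{-\delta|s|}\xi\|_{L^4}$, with $\delta>0$ small depending on the curve. At Type I points we use no weight. Denote the resulting spaces by $W^{1,4}_{-\delta}$ and $L^4_{-\delta}$. The coefficients of the linearized operator $D:W^{1,4}_{-\delta}\to L^4_{-\delta}$ converge on each end, so $D$ is Fredholm. For a polygon with output $\gamma_0$ and inputs $\gamma_i$, and for a disc, respectively,
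\begin{equation}\label{eq:index}
\begin{aligned}
\ind D&=\ind\gamma_0-\textstyle\sum_{i\ge1}\ind\gamma_i-\sum_j\ind^-b_j,\\
\ind D&=\ind^+a-\textstyle\sum_j\ind^-b_j.
\end{aligned}
\end{equation}
Indeed, multiplication by $e^{\mp\delta(s+it)}$ removes the weight and rotates one of the two limiting planes slightly, which makes them transverse. The transverse index formula \cite[\S11]{Se} then applies. The two signs of the weight give the two ends of $[\ind^-,\ind^+]$, and our sign is the one that makes $\ind D$ larger.

\subsection{A dimension bound}

A \emph{moduli problem} consists of the following data.
\begin{itemize}
\item A family of domains over a finite-dimensional manifold $T$, possibly with boundary, and fixed nondegenerate chords at the Type I points. If there are no Type I points, the immersion may depend on $\tau\in T$.
\item An equation $(du-X_K)^{0,1}=0$ depending on $\tau$ and on a perturbation $Y\in\mathcal Y$. Here $\mathcal Y$ is a Fr\'echet space of smooth sections over a compact base, acting by $K\mapsto K+Y$ or by $J\mapsto J\exp Y$. On Type I ends nothing depends on $\tau$, and only $J$ may depend on $Y$.
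\item Finitely many constraints $\rho_i(u(z_i))=0$ at interior points, or $\rho_i(\ell(z_i))=0$ at boundary points. The $\rho_i$ are locally defined submersions to Euclidean spaces. Both $z_i$ and $\rho_i$ may depend on $\tau$.
\end{itemize}
The types of the Type II points are not prescribed.

At a solution, let $\widehat D$ be the derivative of the equation and the constraints with respect to $(w,\tau)$, and let $G$ be the derivative with respect to $Y$. If the constraints have total codimension $c$, then $\ind\widehat D=\ind D+\dim T-c$.

\begin{proposition}\label{prop:sard}
For generic $Y$, every solution satisfies
\[
\ind\widehat D+\dim\coker(\widehat D+G)\ge0.
\]
\end{proposition}

\begin{proof}
Cover $T$ by countably many convex charts over which the domains and their ends are trivialized, and work in one of them. Topologize the set of solutions by convergence of $(\tau,Y)$, uniform $C^1$ convergence of $(u,\ell)$, and $W^{1,4}$ convergence on Type I ends. This topology is second countable, because $u$, $du$ and $\ell$ have limits on the ends. So it suffices to prove that a solution violating the inequality has a neighborhood whose image in $\mathcal Y$ is nowhere dense.

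Center the chart of Section \ref{sec:charts} at that solution. Put $x=(w,\tau)$, and write the equation and constraints as $P(x,Y)=0$. Measure variations of $x$ in $W^{1,4}_{-\delta}\oplus\R^{\dim T}$ and variations of $Y$ in $C^1$.

We claim that the derivative of $P$ at $(x,Y)$ tends to $\widehat D+G$ in operator norm as $(x,Y)$ tends to the center in the above sense, whether or not $(x,Y)$ is a solution. The equation is quasilinear of first order, so its derivative in $w$ is a first order operator whose coefficients converge uniformly. The coefficients of the variations of $\tau$ and $Y$ converge in $L^4_{-\delta}$. On Type II ends this holds because they converge uniformly and the weight is integrable. On Type I ends it holds because they are linear in $du-X_K$. Moving the point at which a variation $\dot Y$ is evaluated changes its value by $o(1)\|\dot Y\|_{C^1}$. For the constraints, use the local embedding $W^{1,4}\subset C^{0,1/2}$. This proves the claim.

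Integrate the derivative along the segment between two solutions. For any $\epsilon>0$, all solutions $(x,Y)$ and $(x',Y')$ in a small enough neighborhood then satisfy
\begin{equation}\label{eq:difference}
\|\widehat D(x-x')+G(Y-Y')\|\le\epsilon\big(\|x-x'\|+\|Y-Y'\|_{C^1}\big).
\end{equation}

Let $k=\dim\ker\widehat D$. Since the inequality of the proposition fails, there is a subspace $V\subset\mathcal Y$ of dimension $k+1$ that $G$ maps injectively to $\coker\widehat D$. Choose a bounded projection $\pi$ onto $\ker\widehat D$, and a $C^1$-bounded projection $\Pi:\mathcal Y\to V$. The operator
\[
(x,v)\longmapsto(\widehat Dx+Gv,\ \pi x),\qquad v\in V,
\]
is injective with closed range, so it is bounded below. Together with \eqref{eq:difference} for small $\epsilon$, this gives
\begin{equation}\label{eq:lipschitz}
\|Y-Y'\|_{C^1}\le C\big(|\pi x-\pi x'|+\|(1-\Pi)(Y-Y')\|_{C^1}\big).
\end{equation}

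Let $Z\subset\R^k\times\mathcal Y$ be the closure of the set of pairs $(\pi x,Y)$ coming from the neighborhood. Its first projection is bounded, so its image in $\mathcal Y$ is closed. Inequality \eqref{eq:lipschitz} persists on $Z$. Hence this image meets each translate of $V$ in a Lipschitz image of a subset of $\R^k$, which has measure zero in that translate. The image therefore has empty interior.
\end{proof}

\section{Regularity}\label{sec:regularity}

\subsection{Polygons}

Consider pairs $X_j=(\iota_j,J_j)$ with $\iota_j$ tame. We use Floer data and consistent perturbation data as in \cite[\S\S8--9]{Se}, with one extra requirement: $(K,J)=(0,J_j)$ on a neighborhood of each boundary arc labeled $X_j$. These neighborhoods are translation invariant on the ends and compatible with gluing. The data remain sections of bundles with contractible fibers, so Seidel's inductive construction is unaffected.

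The Hamiltonian of a Floer datum is \emph{admissible} if its chords are nondegenerate and none of their lifted endpoints lies in the relevant set $L_+$. By Lemma \ref{lem:tame}, this holds generically.

The \emph{expected dimension} $v$ of a polygon will mean that of the moduli space with the same chords and no Type II points. For $d\ge1$ inputs,
\[
v=\ind\gamma_0-\textstyle\sum_{i\ge1}\ind\gamma_i+d-2.
\]

\begin{proposition}\label{prop:polygons}
For generic data, the polygons without Type II points are regular, and every polygon other than a constant strip satisfies
\[
v\ge\textstyle\sum_j(\ind^-b_j-1).
\]
A constant strip has no Type II points.
\end{proposition}

\begin{proof}
The first assertion is proved as in \cite{Se}, and it gives the inequality when $m=0$. The last assertion follows from admissibility.

For $m\ge1$, let $T$ record the domain and the positions of the Type II points. For strips, remove the translations by placing the first of these points at $s=0$. By \eqref{eq:index}, $\ind\widehat D=v-\sum_j(\ind^-b_j-1)$. By Proposition \ref{prop:sard}, it is enough to show that $\widehat D+G$ is onto. By unique continuation, it is enough to show that any $\eta$ annihilating its image vanishes on an open set.

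If the domain is stable, we vary $K$ on an interior open subset of the thick part, as in \cite[(9k)]{Se}. This forces $\eta=0$ there.

For a nonconstant strip we vary $J_t$, for $t$ away from $0$ and $1$. The points $(s,t)$ with $\partial_su\ne0$, $u(s,t)\ne\gamma_\pm(t)$ and $u(s,t)\notin u((\R\setminus\{s\})\times\{t\})$ form an open dense set. This is \cite[Theorem 4.3]{FHS}, whose proof does not use boundary conditions; see \cite[\S5]{AB}. As usual, $\eta$ vanishes at those of these points where $J_t$ may vary.
\end{proof}

The same proof applies to the surfaces, and families of surfaces, that define units, continuation maps and their homotopies.

\subsection{Discs}

\begin{proposition}\label{prop:discs}
Fix either a tame immersion $\iota$, and put $\kappa=0$, or a smooth path of immersions $\iota_\tau$, each with finitely many self-intersections, and put $\kappa=1$. For generic $J$, respectively for a generic path $J_\tau$, every disc satisfies
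\[
\ind^+a-2+\kappa\ge\textstyle\sum_j(\ind^-b_j-1).
\]
\end{proposition}

We need two lemmas. A disc $u$ is continuous on the closed disc $\overline\D$, and its critical points are isolated away from the punctures. Let $Q\subset M$ consist of its critical values and its values at the punctures. This set is closed and countable. A point outside $Q$ has finitely many preimages, and $u$ is an immersion at each of them.

\begin{lemma}\label{lem:arcs}
Let $n\ge2$. For generic $J$, or a generic path $J_\tau$, every disc has the following properties.
\begin{itemize}
\item[(i)] No smooth arc in the interior of the domain is mapped into $\iota(L)$.
\item[(ii)] No open arc of the boundary is mapped by $\ell$ into $L_+$.
\end{itemize}
\end{lemma}

\begin{proof}
Take the domain to be $\HH$, with the incoming point at infinity. Cover the image of the immersion by finitely many branches, each cut out by a submersion $\rho$ to $\R^n$. For a path, do this locally in $\tau$. If $\kappa=0$, also cover $L_+$ by countably many hypersurfaces $\{\rho=0\}$. If $\kappa=1$, then $L_+$ is finite and (ii) is automatic.

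Suppose that $u$ violates (i) or (ii). By Baire's theorem, some subarc satisfies a single equation $\rho=0$. Shrink it so that $u$ is injective on it and avoids $Q$. For any $N$, choose points $z_1,\dots,z_N$ on this subarc as follows. In case (i), choose them on rational vertical lines, or on rational horizontal lines, and regard their positions on those lines as parameters. In case (ii), choose fixed rational points.

Then $u$ solves one of countably many moduli problems, with constraints $\rho=0$ at the $z_i$, and
\[
\ind\widehat D\le\ind D+m+\kappa-N.
\]
In case (i) this uses $n\ge2$, since each point adds one parameter and $n$ constraints. We will show that $\dim\coker(\widehat D+G)\le\dim\coker D$. For large $N$, this contradicts Proposition \ref{prop:sard}.

Let $(\eta,\beta_1,\dots,\beta_N)$ annihilate the image of $\widehat D+G$. Then
\[
\int\langle\eta,D\xi\rangle+\sum_i\beta_i\big(d\rho(\xi(z_i))\big)=0,\qquad\int\langle\eta,GY\rangle=0
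\]
for all $\xi$ and $Y$. Away from the $z_i$, the section $\eta$ is smooth up to the boundary. It suffices to prove that every $\beta_i$ vanishes.

Suppose that $\beta_1\ne0$. Fix a small neighborhood $U$ of $z_1$ on which $u$ is an embedding. By cutting off a fixed section, we get sections $\xi_r$ supported within distance $r$ of $z_1$, satisfying the boundary condition, with
\[
\beta_1\big(d\rho(\xi_r(z_1))\big)=1,\qquad |D\xi_r|\le C/r.
\]
A variation $Y$ of $J$ contributes $GY=\frac12Y(u)\,du\circ j$. At any point, a compatible variation can send a given nonzero vector to any prescribed vector \cite[Lemma 3.2.2]{MS}. So there is $Y_r$, supported within distance $Cr$ of $u(z_1)$, with $|Y_r|\le C/r$ and $GY_r=D\xi_r$ on $U$. Therefore
\[
1=-\int_U\langle\eta,D\xi_r\rangle=\int_{\HH\setminus U}\langle\eta,GY_r\rangle.
\]
The other preimages of $u(z_1)$ are finitely many immersed points, and none of them is a $z_i$. Thus the last integrand is $O(1/r)$ and is supported on a set of area $O(r^2)$. Letting $r\to0$ gives a contradiction.
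\end{proof}

\begin{lemma}\label{lem:simple}
A disc satisfying (i) and (ii) has a nonempty open set of interior points $z$ with $du(z)\ne0$ and $u^{-1}(u(z))=\{z\}$.
\end{lemma}

\begin{proof}
We use the following fact \cite[Lemma 2.4.3]{MS}: two embedded holomorphic curves whose intersection accumulates at an interior point of both coincide near that point.

Identify the interior of the domain with $\D$, and let $U=\D\setminus u^{-1}(Q)$. Its complement in $\D$ is closed and countable, so $U$ is connected. For $z,z'\in U$, write $z\sim z'$ if the germs of $u$ at $z$ and $z'$ have the same image. The graph $\Gamma\subset U\times U$ of this equivalence relation is locally the graph of a biholomorphism.

\emph{The first projection $\Gamma\to U$ is proper.} Let $z_k\sim z_k'$, with $z_k\to z\in U$ and $z_k'\to z'\in\overline\D$. Then $u$ is an immersion at $z'$. By the fact above and connectedness, a small disc or half-disc about $z'$ is mapped into the branch of $u$ at $z$. If $z'$ were a boundary point, an arc through $z$ would be mapped into $\iota(L)$, contrary to (i). So $z'\in U$ and $z\sim z'$.

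It follows that all equivalence classes have the same finite size $d$.

\emph{The case $d=1$.} The pairs of distinct points of $U$ with the same image are isolated, hence countable. The set $U\cap u^{-1}(u(\partial\D))$ has measure zero. So almost every point of $U$ has the required property, and this property is open in $U$.

\emph{The case $d\ge2$ cannot occur.} We may assume that $0\in U$. The function $z\mapsto\max_{z'\sim z}|z'|$ is bounded and subharmonic on $U$, so it extends subharmonically to $\D$. By the maximum principle, it is bounded away from $1$ on compact sets. Since $\sim$ is symmetric, all points equivalent to $z$ approach $\partial\D$ when $z$ does. Consequently
\[
B(z)=\prod_{z'\sim z}z'
\]
extends to a proper holomorphic map $\D\to\D$, that is, to a finite Blaschke product.

By properness of $\Gamma\to U$, the zeros of $B$ are the $d$ points equivalent to $0$, and they are simple. So $B$ has degree $d$. As $B$ is constant on classes, each class is a fiber of $B$. On $\partial\D$, the map $B$ is an unbranched covering. Let $\phi$ send each boundary point to the next point of its fiber in the counterclockwise direction. By continuity, $u\circ\phi=u$ on $\partial\D$.

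Since $d\ge2$, there is an open arc of points $z$ such that $I=[z,\phi(z)]$ misses the incoming point and has no puncture as an endpoint. The arcs $\phi^j(I)$ for $0\le j<d$ partition the circle, and $u^*\sigma$ has the same integral over each. Stokes' theorem gives
\[
h(\ell(\phi(z)))-h(\ell(z))=\frac1d\area(u)+\sum E(b_j)>0,
\]
where the sum is over the outgoing points in $I$. Hence $(\ell(z),\ell(\phi(z)))\in R_+$ for all these $z$, contrary to (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:discs}]
Take the domain to be $\HH$ again. First let $n\ge2$. Consider the countably many maps $\rho$ given by two coordinate functions from a fixed atlas of $M$, minus rational constants. After an affine reparametrization, each disc satisfies $\rho(u(i))=0$ for one of them. The corresponding moduli problem has
\[
\ind\widehat D=\ind D+m+\kappa-2.
\]
Let $(\eta,\beta)$ annihilate the image of $\widehat D+G$. Then $\eta$ vanishes on the open set provided by Lemmas \ref{lem:arcs} and \ref{lem:simple}. By unique continuation $\eta=0$, and hence $\beta=0$. Now apply Proposition \ref{prop:sard} and \eqref{eq:index}.

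For $n=1$ no genericity is needed. If $x_1,\dots,x_m$ are the outgoing points, the nonzero section $\xi=du\big(\prod_j(z-x_j)\,\partial_x\big)$ satisfies $D\xi=0$ and the boundary condition. It is bounded near the $x_j$ and is $O(|z|^{m-1})$ at infinity. Changing the weight at infinity by this factor changes the index by $m-1$. A Cauchy--Riemann operator on a line bundle over a punctured disc has positive index if its kernel is nonzero \cite[Lemma 11.5]{Se}. Hence $\ind D+m-2\ge0$.
\end{proof}

\section{$A_\infty$-structure and invariance}\label{sec:category}

\subsection{$A_\infty$-structure}\label{sec:existence}

\begin{lemma}\label{lem:compact}
Fix good pairs and generic data. Consider a sequence of polygons without Type II points, not constant strips, with a fixed number of inputs and expected dimension $v\le1$. Suppose that their immersions and data converge to the fixed ones, with common neighborhoods of the boundary. Then a subsequence converges, without concentration of energy, to a broken polygon with at most $v+1$ components and no Type II points.
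\end{lemma}

\begin{proof}
Exactness bounds the energy. Pass to a limit of the domains, and split off strips wherever energy remains in a long neck or an end, as in the embedded case. By Lemma \ref{lem:hbar}, the convergence on each component is smooth away from finitely many boundary points. The remaining necks have arbitrarily small energy, so adjacent components converge to the same chord, with the same lifts.

Near a concentration point the equation is homogeneous and domain independent. Such a point is therefore a Type II point of bubble type, and has $\ind^-\ge3$. By Proposition \ref{prop:polygons}, it cannot lie on a constant strip, so constant strips may be discarded.

Suppose that $N$ components remain, with expected dimensions $v_i$ and with $m_i$ Type II points. Proposition \ref{prop:polygons} gives
\[
v=N-1+\sum_iv_i\ge N-1+2\sum_im_i .
\]
So every $m_i$ is zero and $N\le v+1$.
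\end{proof}

\begin{theorem}\label{thm:category}
For generic data, the good pairs are the objects of a cohomologically unital $A_\infty$ category that contains the exact Fukaya category of embedded Lagrangians. Up to a quasi-isomorphism fixing the objects, it does not depend on the Floer and perturbation data.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:polygons} and Lemma \ref{lem:compact}, the moduli spaces of dimensions zero and one are regular and have the same compactifications as in the embedded case. The same argument applies to the surfaces defining units, continuation maps and homotopies. Only curves without Type II points have to be glued. So the proofs of \cite[\S\S9--10]{Se} apply, as they do in \cite[\S7]{AB}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The disc produced by Proposition \ref{prop:minimal} violates the inequality of Proposition \ref{prop:discs} with $\kappa=0$. This proves (a).

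For (b), apply Lemmas \ref{lem:hbar} and \ref{lem:open} with $\mathcal K=\{(\iota,J)\}$ and $k=2$. Choose $\iota'$ close to $\iota$ with only transverse double points, and choose a generic $J'$ close to $J$, so that $(\iota',J')\in\mathcal N$. The immersion $\iota'$ may violate Condition \ref{cond:A}, but only at energies below $\hbar$. So the same two propositions show that $(\iota',J')$ is good.
\end{proof}

\subsection{Invariance}\label{sec:invariance}

\begin{proposition}\label{prop:local}
A good pair $X$ is quasi-isomorphic to all good pairs sufficiently close to it.
\end{proposition}

\begin{proof}
Let $X_k\to X$ be good pairs, and fix generic data for $X$. Choose generic data for the two objects $X,X_k$ so that, for every labeling of a strip or a triangle by these objects, the data converge to the fixed data. This is possible because generic data are dense, and because a form $K$ that vanishes near the boundary is allowed for any boundary condition.

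For large $k$, the generators of all four Floer complexes correspond to those of $CF(X,X)$. There are finitely many rigid strips and triangles for $X$, and they are regular. By the implicit function theorem, each deforms uniquely for every labeling. By Lemma \ref{lem:compact} with $v=0$, there are no other rigid strips or triangles for large $k$.

So the identifications of the four complexes respect $\m_1$ and $\m_2$. The unit of $HF(X,X)$ then gives mutually inverse elements of $HF(X,X_k)$ and $HF(X_k,X)$.
\end{proof}

\begin{proposition}\label{prop:path}
Let $\mathcal K\subset\mathcal P$ be the image of a path whose immersions satisfy Condition \ref{cond:B}. Then all good pairs in some neighborhood of $\mathcal K$ are quasi-isomorphic.
\end{proposition}

\begin{proof}
Choose $\hbar$ and $\mathcal N$ by Lemmas \ref{lem:hbar} and \ref{lem:open}, for $k=1$ and $k=2$. By the Weinstein neighborhood theorem, the immersions near a given one are graphs of exact one-forms on $L$, composed with diffeomorphisms near the identity. Hence $\mathcal P$ is locally connected by smooth paths. Replace $\mathcal N$ by its component containing $\mathcal K$.

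Join two good pairs in $\mathcal N$ by a smooth path $(\iota_\tau,J_\tau)$ in $\mathcal N$. Perturb $\iota_\tau$ by a small generic family of functions on $L$. By multijet transversality, the local functions $g$ describing pairs of branches then have only Morse and birth--death critical points, and there are no triple points if $n\ge2$. So every $\iota_\tau$ is tame and has finitely many self-intersections. Now perturb $J_\tau$ so that Proposition \ref{prop:discs} holds with $\kappa=1$.

Suppose that some $(\iota_\tau,J_\tau)$ is not good. Proposition \ref{prop:minimal} gives a disc with $E(a)\ge\hbar$, $\ind^+a\le1$ and all $\ind^-b_j\ge3$. Proposition \ref{prop:discs} forces $\ind^+a\ge1$. Thus $a$ has index $1$, contrary to the choice of $\mathcal N$.

Every pair on the path is therefore good, and by Proposition \ref{prop:local} they are all quasi-isomorphic. If the perturbations were small, the same proposition identifies the endpoints with the two given pairs.
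\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:B} and \ref{thm:C}]
Let $\iota$ satisfy Condition \ref{cond:B}. By Theorem \ref{thm:A}(b) and Proposition \ref{prop:path} for a constant path, the good pairs near $(\iota,J)$ exist and determine a single class. Since $\mathcal J$ is path connected, Proposition \ref{prop:path} for paths $(\iota,J_t)$ shows that this class does not depend on $J$. Applied to the path $(\iota_t,J)$, it proves Theorem \ref{thm:C}.
\end{proof}

\section{Self-intersections of index $1$}\label{sec:example}

We prove Theorem \ref{thm:D} by moving a nodal sphere off itself through nodal spheres.

\subsection{The manifold}

Give $\C^2$ the forms
\[
\omega=\re(dx\wedge dy),\qquad\sigma=\re\big(\tfrac25x\,dy-\tfrac35y\,dx\big).
\]
The Liouville flow is $(x,y)\mapsto(e^{2t/5}x,e^{3t/5}y)$. It is transverse to round spheres and preserves the Lagrangian cusp $z\mapsto(z^2,z^3)$. The cusp therefore meets the boundary of the ball $B$ of radius $\sqrt2$ in a Legendrian knot.

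Attach a Weinstein handle \cite{We} along this knot. Its core completes the cusp to an injective map
\[
f:S^2=\C\cup\{\infty\}\to M,
\]
which is a Lagrangian embedding away from $0$ and equals $(z^2,z^3)$ for $|z|\le1$. Attach a second handle along the boundary of the cocore. The resulting domain $M$ contains a Lagrangian sphere $S$ that meets $f$ transversely in one point.

The manifold $M$ is homotopy equivalent to $S^2\vee S^2$, and $[f],[S]$ is a basis of $H_2(M)$. We will deform $f$ to a Lagrangian immersion. Since $c_1$ vanishes on immersed Lagrangian spheres, it follows that $c_1(M)=0$. All Lagrangian immersions of $S^2$ are then exact and can be graded.

\subsection{The family}

Let $C_{b,c}=\{y^2-x^3+bx=c\}$. For $\zeta\ne0$, the curve $C_{3\zeta^2,2\zeta^3}$ is the image of the Lagrangian immersion
\[
z\longmapsto(z^2-2\zeta,\ z^3-3\zeta z).
\]
Its only self-intersection is a transverse double point, at $z=\pm\sqrt{3\zeta}$.

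Put $\Delta=\{|z|\ge\frac14\}\cup\{\infty\}$ and $A=\{\frac14\le|z|\le\frac12\}$. Fix a Weinstein neighborhood of $f(\Delta)$. For small $(b,c)$, the curve $C_{b,c}$ is the graph over $A$ of a closed one-form that depends smoothly on $(b,c)$. For $(b,c)=(3\zeta^2,2\zeta^3)$ this form is exact, because the corresponding circles on both curves bound discs on which $\omega$ vanishes. Write it as $dF_\zeta$.

Extend $F_\zeta$ to a small function on $\Delta$. The graph of its differential, together with the inner part of the nodal curve, is an immersed sphere $\iota^\zeta$. For small $\zeta$, the node is its only self-intersection.

On $B$, the form $\omega$ is the K\"ahler form of a flat Calabi--Yau structure for which all curves holomorphic in $(x,y)$ are special Lagrangian. Since $B$ is contractible, we may compute indices with this structure. The grading is then constant along the nodal curve. By Definition \ref{def:index}, the index of the node in either order is an integer of the form $2-2(\alpha_1+\alpha_2)$, with $0<\alpha_j<\frac12$. So it equals $1$.

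Next we make $\iota^\zeta$ and $\iota^{-\zeta}$ disjoint. Their inner parts lie in different level sets of $y^2-x^3+3\zeta^2x$. A variation $\dot c$ moves the cusp along the vector field $\dot c\,\partial_y/2y$, which corresponds to the one-form
\[
\pm\re(\dot c\,dx/2y)=\pm\re(\dot c\,dz/z^2).
\]
Therefore, up to a constant,
\[
F_\zeta-F_{-\zeta}=\mp\re(4\zeta^3/z)+O(|\zeta|^5)\qquad\text{in }C^\infty(A).
\]
The leading term is linear in the coordinate $1/z$, so it extends to $\Delta$ without critical points. By cutting off the error, we can choose the extensions so that $F_\zeta-F_{-\zeta}$ has no critical point on $\Delta$.

The two graphs are then disjoint. Since $f$ is injective and $\zeta$ is small, points with $|z|\le\frac14$ on one sphere cannot meet points with $|z|\ge\frac12$ on the other. So the two spheres are disjoint.

Fix such a $\zeta$. Let $\iota_t$ be the sphere with parameter $e^{i\pi t}\zeta$, for $0\le t\le1$. We choose small extensions that vary smoothly and agree at the endpoints with those just constructed.

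\begin{proof}[Proof of Theorem \ref{thm:D}]
Each $\iota_t$ is tame and satisfies Condition \ref{cond:A}. By Theorem \ref{thm:A}(a), $(\iota_t,J)$ is an object for a dense set of $J$.

Every such object is nonzero, since its Floer complex with $S$ has exactly one generator. Since $\iota_0$ and $\iota_1$ are disjoint, the Floer cohomology between $(\iota_0,J_0)$ and $(\iota_1,J_1)$ vanishes. So these two objects are not quasi-isomorphic.

Suppose that, for each $t$, all objects $(\iota_t,J)$ were quasi-isomorphic. By density and Proposition \ref{prop:local}, their common class would be locally constant in $t$. This contradicts the previous paragraph.
\end{proof}

\appendix

\section{Asymptotic analysis}

The following lemma is \L ojasiewicz's convergence argument for gradient flows, applied to the action of short paths.

\begin{lemma}\label{lem:asymptotic}
Let $u:[0,\infty)\times[0,1]\to M$ be $J$-holomorphic, with finite area and boundary lifts $\ell_0,\ell_1$. Then all derivatives of $u$ tend to zero as $s\to\infty$. The limit points of $(\ell_0(s),\ell_1(s))$ lie in $L\times_ML$ and have a common energy $e$. If $e>0$ and $\iota$ satisfies (T1), there is only one limit point. The same statements hold on $(-\infty,0]\times[0,1]$.
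\end{lemma}

\begin{proof}
By Lemma \ref{lem:hbar} and elliptic estimates, the derivatives tend to zero. So the limit points lie in $L\times_ML$. Put
\[
\mathcal A(s)=h(\ell_1(s))-h(\ell_0(s))-\int_0^1\sigma(\partial_tu)\,dt,
\]
and let $\lambda(s)=\|\partial_su(s,\cdot)\|_{L^2}=\|\partial_tu(s,\cdot)\|_{L^2}$. Then $\mathcal A'=-\lambda^2$. So $\mathcal A$ decreases to a limit $e$, which is the energy of every limit point.

Suppose that $e>0$. We may assume that $\mathcal A>e$ everywhere, since otherwise $u$ is eventually constant. Take the chart $(x,y)$ of (T1) at a limit point $(p,q)$, with $\omega=d(y\,dx)$ and $g(0)=0$. For large $s$, as long as $(\ell_0,\ell_1)$ lies in a fixed small neighborhood $W$ of $(p,q)$, we have
\[
\mathcal A(s)-e=g(x(s,1))-\int_0^1y\,\partial_tx\,dt.
\]
Since $y(s,0)=0$, we have $|y|\le C\lambda$. In particular, $|dg(x(s,1))|\le C\lambda$. By \eqref{eq:loj}, it follows that $\mathcal A-e\le C\lambda^{1+\mu}$. Hence
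\[
-\frac{d}{ds}(\mathcal A-e)^{\mu/(1+\mu)}=\frac{\mu}{1+\mu}(\mathcal A-e)^{-1/(1+\mu)}\lambda^2\ge c\lambda
\]
for some $c>0$.

So $\int\lambda\,ds$, taken over any interval $[s_0,s_1]$ spent in $W$, is at most $c^{-1}(\mathcal A(s_0)-e)^{\mu/(1+\mu)}$. The paths $u(s,\cdot)$ have diameter tending to zero. Thus $(\ell_0,\ell_1)$ stays on such an interval within a distance of its initial value that tends to zero as $s_0\to\infty$.

Now take $s_0\to\infty$ along a sequence on which $(\ell_0,\ell_1)\to(p,q)$. It follows that the pair eventually stays in $W$ and converges to $(p,q)$. On a negative end, use $e-\mathcal A$ in place of $\mathcal A-e$.
\end{proof}

\end{document}
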